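# Routing in unit disk graphs by walking along a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Mulzer, Roditty and Seiferth proved that unit disk graphs have routing schemes with stretch $1+\varepsilon$, logarithmic labels, and polylogarithmic tables and headers. We give a short, self-contained proof, with slightly smaller tables and preprocessing time. We arrange a net of the sites in one cyclic order with constant gaps. This order provides the addresses, decides where routing information is stored, and tells a packet how to find it.

## 1. Introduction

Let $S$ be a set of $n$ sites in the plane. The unit disk graph $\mathrm{UD}(S)$ joins distinct sites $x,y$ by an edge of length $|xy|$ whenever $|xy|\le 1$. Write $d_{\mathrm{UD}}$ for its shortest-path distance and $D\le n$ for its diameter. We assume that it is connected, since components can be treated separately. Throughout, $0<\varepsilon\le 1$, and $\log D$ means $\log\max\{D,2\}$.

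We use the model of Kaplan, Mulzer, Roditty and Seiferth [1]. A *routing scheme* gives each site a *label* and a *table*. A packet carries the label of its target and a modifiable *header*, which is initially empty. From these and its own table, the current site updates the header and chooses a neighbor to receive the packet. As in [1, Section 5.4], a site can check locally whether the target is its neighbor, and if so deliver the packet. The *stretch* is the largest ratio of the length of the route from $s$ to $t$ to $d_{\mathrm{UD}}(s,t)$.

**Theorem.** *$\mathrm{UD}(S)$ has a routing scheme with stretch $1+\varepsilon$, labels of $O(\log n)$ bits, headers of $O(\log n\log D)$ bits, and tables of $O(\varepsilon^{-4}\log n\log^3D)$ bits. It can be constructed deterministically in $O(n^2\log n+\varepsilon^{-2}n^2)$ time.*

### Previous results

The main theorem of [1] has the same stretch, label size and header size. Its tables have $O(\varepsilon^{-5}\log^2n\log^2D)$ bits, and its preprocessing time is $O(n^2\log n+\varepsilon^{-3}n^2+\varepsilon^{-5}n\log n\log^2D)$. Since $D\le n$, our theorem implies it in full.

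The proof in [1] builds on the internal structure of the well-separated pair decomposition (WSPD) of Gao and Zhang [2]. Har-Peled, Raichel and Robson [3] gave a simpler WSPD using nets at all scales. Gao [4] and de Berg, Gudmundsson and Wong [5] recently obtained WSPDs of linear size. These results improve one ingredient of [1]. A routing scheme must still distribute the pairs among the sites, find them, and route with them.

Other schemes have longer labels and so do not imply the theorem. Yan, Xiang and Dragan [6] obtain constant hop stretch with labels of $O(\log^2n)$ bits. Mulzer and Willert [7] obtain stretch $1+\varepsilon$ without a modifiable header, with labels of $O_\varepsilon(\log D\log^3n/\log\log n)$ bits. They use planar spanners, sparse covers and a distance oracle. I know of no earlier proof of the theorem of [1] that is simpler than the original.

### What is new

The contribution is the simpler proof. I do not claim that the bounds are optimal. The main change is to number a net of the sites cyclically so that consecutive sites are at constant distance. Any $b$ consecutive sites then have diameter $O(b)$, have a short name, offer $b$ tables for storage, and can be searched by walking forward.

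| In [1] | Here |
|---|---|
| A bounded-degree spanning tree, its balanced decomposition, and the WSPD with its cited size bound | Intervals of a cyclic order and one area count |
| A search by nested Euler tours, using edge levels and search state in the header | The rule "go from $u$ to $u+1$" |
| A scheme for bounded density, followed by a reduction that must bound the density of added bridge sites | One scheme, in which sites outside the net only follow pointers, so their density is irrelevant |
| Separate inductions for correctness and stretch | One induction for correctness, stretch and header size |

Several ideas are inherited. From [1] come the short search for a stored midpoint, the recursion on a stack, and the precision $\varepsilon/\log D$. The net with connecting edges and the area count come from [2], and our pairs of intervals play the role of well-separated pairs. Addressing by intervals goes back to Santoro and Khatib [8]. Lemma 2 is a weak form of Sekanina's theorem that the cube of a connected graph is Hamiltonian [9].

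The only result used without proof is that Dijkstra's algorithm takes $O(m+n\log n)$ time on a graph with $n$ vertices and $m$ edges [10].

## 2. A ring of landmarks

Put $\eta=\varepsilon/12$. Choose a maximal set of sites whose pairwise Euclidean distances exceed $\eta$. Call these sites *landmarks*, and let $N$ be their number. For each site $x$, fix a landmark $x^*$ with $|xx^*|\le\eta$. If $x$ is a landmark, then $x^*=x$.

The disks of radius $\eta/2$ around the landmarks are disjoint. Comparing areas shows that

$$\text{a disk of radius } r\ge1 \text{ contains } O(r^2/\eta^2) \text{ landmarks.}\tag{1}$$

Let $G$ be the spanning subgraph of $\mathrm{UD}(S)$ with the following edges:

- the edge $xx^*$, for each site $x$ that is not a landmark;
- for each pair of distinct landmarks $p,q$, one shortest edge $xy$ with $x^*=p$ and $y^*=q$, if such an edge exists.

In the second case $|pq|\le2$, so $G$ has $O(n/\eta^2)$ edges by (1). **From now on, $d$ denotes distance in $G$.** It is at least the Euclidean distance, so (1) also applies to balls of $d$. By construction, every edge $xy$ of $\mathrm{UD}(S)$ satisfies

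$$d(x^*,y^*)\le|xy|+2\eta\le2.\tag{2}$$

**Lemma 1.** *For all sites $s,t$, we have $d(s^*,t^*)\le(1+4\eta)\,d_{\mathrm{UD}}(s,t)+2\eta$.*

*Proof.* Among the shortest $s$–$t$ paths in $\mathrm{UD}(S)$, take one with the fewest edges, say $k$. Any two consecutive edges have total length greater than $1$, since otherwise one edge could replace them. Hence $k\le2d_{\mathrm{UD}}(s,t)+1$. Sum the first inequality of (2) along the path. ∎

**Lemma 2.** *The landmarks can be numbered $0,\dots,N-1$ so that $d(i,i+1)\le8$ for all $i$, with indices modulo $N$.*

*Proof.* Join two landmarks if their distance is at most $2$. By (2), the resulting graph is connected. Traverse a spanning tree of it depth first, writing down each vertex once on entering it and once on finishing it. This gives a cyclic list of length $2N$. Consecutive entries are equal, or parent and child, or siblings, so their distance is at most $4$.

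Between the two copies of a vertex lie exactly the two copies of each of its proper descendants. Thus one copy has an even position and the other an odd position. Keep the entries in even positions. ∎

We identify the landmarks with their numbers modulo $N$.

## 3. The tables

Let $\Delta$ be the largest distance between two landmarks, or $2$ if that is larger. Set

$$H=\lceil\log_{3/2}\Delta\rceil,\qquad c=44H/\eta .$$

Then $c\ge108$. By Lemma 1, $H=O(\log D)$ and $c=O(\varepsilon^{-1}\log D)$. Tables have two kinds of entries, each of $O(\log n)$ bits.

**Pointers.** For every landmark $v\ne u$ with $d(u,v)\le2c$, the site $u$ stores $v$ together with the next vertex on a shortest $u$–$v$ path in $G$. All sites store pointers, whether or not they are landmarks.

**Signposts.** Let $b$ range over $1,2,4,\dots$ subject to $cb\le\Delta$. Since $\Delta\le8N$, we have $b\le N$. A *$b$-block* is a cyclic interval $\{a,\dots,a+b-1\}$, where $a$ is a multiple of $b$ and $0\le a<N$. Every landmark lies in one or two $b$-blocks, as only the last block can wrap around. By Lemma 2, a $b$-block has diameter at most $8b$. Write $d(A,B)$ for the minimum distance between members of $A$ and $B$.

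For each $b$-block $A$, take all $b$-blocks $B$ with

$$cb\le d(A,B)\le5cb,\tag{3}$$

and deal them out as evenly as possible among the $b$ members of $A$.

Suppose $u$ receives $B$. Take a shortest path in $G$ from $u$ to the first landmark $z$ of $B$. Let $x$ be the vertex nearest to its midpoint, measured along the path, and put $m=x^*$. Then $u$ stores the *signpost* $(B,m)$, encoding $B$ by its endpoints. We call it a signpost *for* each $v\in B$. It means "to reach $v$, first go to $m$".

**Lemma 3.**

*(a) Every table has $O(\varepsilon^{-4}\log^3D)$ entries.*

*(b) If $u$ stores a signpost $(B,m)$ for $v$, then $d(u,m)$ and $d(m,v)$ are both at most $(\frac12+\frac{13}{c})\,d(u,v)$.*

*(c) If $p,v$ are landmarks with $r=d(p,v)>2c$, then some landmark $p+j$ with $0\le j\le r/c$ stores a signpost for $v$.*

*Proof.* (a) By (1), each site has $O(c^2/\eta^2)$ pointers. Now fix a $b$-block $A$. All blocks satisfying (3) lie within distance $5cb+16b$ of any one member of $A$. By (1), together they contain $O(c^2b^2/\eta^2)$ landmarks. Each of these blocks has $b$ landmarks, and each landmark is in at most two of them, so there are $O(c^2b/\eta^2)$ blocks. Each member of $A$ therefore receives $O(c^2/\eta^2)$ of them. A landmark belongs to $O(\log D)$ blocks $A$ in all, which gives the bound.

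(b) Edges have length at most $1$, so $x$ is within $\frac12$ of the midpoint of the path. Since $d(x,m)\le\eta\le\frac12$, both $d(u,m)$ and $d(m,z)$ are at most $\frac12d(u,z)+1$. As $d(z,v)\le8b$, we get

$$\max\{d(u,m),d(m,v)\}\le\tfrac12\bigl(d(u,v)+8b\bigr)+1+8b\le\tfrac12d(u,v)+13b .$$

Finally, $b\le d(u,v)/c$ by (3).

(c) Choose the power of two $b$ with $2cb\le r<4cb$, and a $b$-block $B$ containing $v$. Some $b$-block $A$ starts at one of $p,\dots,p+b-1$, so its members have the form $p+j$ with $0\le j\le2b\le r/c$. They are within $16b$ of $p$, and the members of $B$ are within $8b$ of $v$. Hence $|d(A,B)-r|\le24b\le cb$. So (3) holds, and some member of $A$ received $B$. ∎

## 4. Routing

Give the remaining sites the numbers $N,\dots,n-1$. The label of a site $t$ consists of the numbers of $t$ and $t^*$, so it has $O(\log n)$ bits. Each table also contains $N$ and the site's own label.

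The header is a stack of landmarks. Let $u$ be the current site, $t$ the target, and $v$ the top of the stack if there is one. The routing function repeatedly applies the first applicable rule.

> **R0.** If the stack is empty: stop if $u=t$; otherwise move to $t$ if it is a neighbor; otherwise push $t^*$ and then $u^*$.
>
> **R1.** If $u=v$, pop.
>
> **R2.** If $u$ has a pointer for $v$, move along it.
>
> **R3.** If $u$ has a signpost $(B,m)$ for $v$, push $m$. If there are several, use any one.
>
> **R4.** Push $u+1$.

The analysis shows that R4 is reached only at landmarks. Put $\lambda=1+44/c$.

**Lemma 4.** *Suppose the packet is at a landmark $p$, the top of the stack is $v$, and $r=d(p,v)\le2c\,(3/2)^h$ for an integer $h\ge0$. Then the packet reaches $v$ and pops this entry after travelling a distance of at most $\lambda^hr$. Meanwhile, the entries below it are untouched, and there are never more than $h$ entries above it.*

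*Proof.* From any site within distance $2c$ of the top landmark, R2 leads there along a shortest path, because each move decreases the remaining distance by the length of the edge used. Then R1 pops the entry. Nothing is pushed on such a *short trip*. This settles the case $r\le2c$, and in particular $h=0$.

Now let $r>2c$ and use induction on $h$. Each use of R4 causes a short trip of length at most $8$ to the next landmark, after which $v$ is on top again. So the packet visits $p,p+1,\dots$ until it is at a landmark $u$ where one of R1–R3 applies to $v$. By Lemma 3(c), this takes at most $r/c$ short trips. The packet has then travelled at most $8r/c$, and

$$d(u,v)\le(1+8/c)\,r.$$

If R1 or R2 applies, a short trip finishes the journey. The total length is at most $(1+16/c)\,r\le\lambda^hr$.

Otherwise R3 pushes a landmark $m$. By Lemma 3(b) and $c\ge108$,

$$\max\{d(u,m),d(m,v)\}\le\Bigl(\frac12+\frac{13}c\Bigr)\Bigl(1+\frac8c\Bigr)r\le\Bigl(\frac12+\frac{18}c\Bigr)r\le\frac23\,r.$$

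Apply the induction hypothesis with $h-1$ twice. The packet goes from $u$ to $m$ and pops $m$, then goes from $m$ to $v$ and pops $v$. There are never more than $1+(h-1)$ entries above $v$. The total length is at most

$$\frac8c\,r+\lambda^{h-1}\Bigl(1+\frac{36}c\Bigr)r\le\lambda^hr. \qquad ∎$$

## 5. Proof of the theorem

**Stretch.** Let $s\ne t$ be the source and the target. If they are adjacent, R0 uses the edge between them, which is a shortest path.

Otherwise $d_{\mathrm{UD}}(s,t)>1$, and R0 pushes $t^*$ and $s^*$. The packet makes a short trip of length at most $\eta$ to $s^*$. By Lemma 4 with $h=H$, it then reaches $t^*$ and empties the stack. If $t\ne t^*$, rule R0 delivers it along an edge of length at most $\eta$.

We have $\lambda^H\le e^{44H/c}=e^\eta\le1+2\eta$, and Lemma 1 gives $d(s^*,t^*)\le(1+6\eta)\,d_{\mathrm{UD}}(s,t)$. Since $\eta\le1/12$, the route has length at most

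$$\bigl(2\eta+(1+2\eta)(1+6\eta)\bigr)\,d_{\mathrm{UD}}(s,t)\le(1+12\eta)\,d_{\mathrm{UD}}(s,t)=(1+\varepsilon)\,d_{\mathrm{UD}}(s,t).$$

**Sizes.** Labels have $O(\log n)$ bits. The stack holds at most $H+1$ landmarks, so headers have $O(\log n\log D)$ bits. Tables have $O(\varepsilon^{-4}\log n\log^3D)$ bits by Lemma 3(a).

**Preprocessing.** As usual, arithmetic on coordinates and distances takes unit time.

1. Choose the landmarks greedily and build $G$ by inspecting all pairs of sites. This takes $O(n^2)$ time.
2. Run Dijkstra's algorithm in $G$ from every landmark, in $O(n^2\log n+\varepsilon^{-2}n^2)$ total time. The distances and shortest-path trees give $\Delta$, the pointers and the numbering of Lemma 2 in $O(n^2)$ further time.
3. Traverse the shortest-path tree of each landmark $z$ depth first, keeping the path from $z$ to the current vertex in an array. At each landmark $u$, binary search in this array finds the middle vertex $x$ for the pair $(u,z)$. This takes $O(n^2\log n)$ time in total.
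4. For each of the $O(\log n)$ values of $b$, compute all the distances $d(A,B)$ by inspecting all pairs of landmarks, and deal out the blocks. This takes $O(n^2)$ time per value.

The total is $O(n^2\log n+\varepsilon^{-2}n^2)$. ∎
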